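# The $L_p$-sine Blaschke–Santaló inequality from two Knothe maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the $L_p$-sine Blaschke–Santaló inequality of Huang, Li, Xi and Ye. One argument covers all $n\ge2$, all $1\le p\le\infty$, and all equality cases. It uses two Knothe maps, built in opposite coordinate orders, together with the inequalities of Jensen and Hölder. No symmetrization or geometric inequality is used.

## 1. Introduction

Let $n\ge2$ and $1\le p\le\infty$. Write $B$ for the Euclidean unit ball of $\mathbb R^n$, $\mathbb S$ for the unit sphere, and $|K|$ for volume. Put
$$[x,y]=\sqrt{|x|^2|y|^2-(x\cdot y)^2}.$$
All $L^p$ norms are taken with respect to uniform *probability* measures.

Call a measurable set $K$ *admissible* if $0<|K|<\infty$ and $y\mapsto|y|$ belongs to $L^p(K)$. For such $K$, define two norms on $\mathbb R^n$ by
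$$\gamma_K(x)=c^{-1}\|x\cdot y\|_{L^p(K,dy)},\qquad \lambda_K(x)=\tilde c^{\,-1}\big\|[x,y]\big\|_{L^p(K,dy)}.$$
As usual, the constants are chosen so that $\gamma_B(x)=\lambda_B(x)=|x|$. The unit balls of these norms are the polar $L_p$ centroid body $\Gamma_p^\circ K$ and the polar $L_p$-sine centroid body $\Lambda_p^\circ K$.

**Theorem.** *For $1\le p\le\infty$ and every admissible $K\subset\mathbb R^n$,*
$$|K|\,|\Lambda_p^\circ K|\le |B|^2 .$$
*Equality holds if and only if, up to a null set, $K$ is an origin-symmetric ellipse when $n=2$, or an origin-symmetric ball when $n\ge3$.*

For $p<\infty$, every $L_{n+p}$-star of positive volume is admissible, by polar coordinates. So the Theorem contains the main result of Huang, Li, Xi and Ye [HLXY, Theorem 4.4]. The case $p=\infty$ gives their second result [HLXY, Theorem 5.2], on the sine polar body
$$K^\diamond=\{x:[x,y]\le1\text{ for all }y\in K\}.$$

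**Corollary.** *If $K$ is bounded, measurable and not contained in a line through the origin, then $|K||K^\diamond|\le|B|^2$. For a star body $K$, equality holds if and only if $K$ is an origin-symmetric ellipse $(n=2)$ or ball $(n\ge3)$.*

### Previous proofs

The case $p=2$ is due to Li, Huang and Xi [LHX]. The general proof in [HLXY] has three parts.

- For $n=2$ it quotes the Lutwak–Zhang inequality $|K||\Gamma_p^\circ K|\le|B|^2$ [LZ].
- For $n\ge3$ it quotes Haddad's form of the $L_p$ Busemann random simplex inequality [H], with its equality cases.
- For equality at $p=\infty$ it quotes the equality case of the Blaschke–Santaló inequality. It then develops a theory of intersections of cylinders and excludes non-spherical ellipsoids by a case analysis.

As noted in [HLXY], the result for finite $p$ also follows from Dann, Paouris and Pivovarov [DPP, Corollary 4.2]. That work rests on the Rogers–Brascamp–Lieb–Luttinger rearrangement inequality. Langharst, Malliaris and Roysdon [LMR] recently revisited the case $p=\infty$, again through the Blaschke–Santaló inequality.

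### What is new

Each of these routes imports a sharp geometric or rearrangement inequality. The proof below imports none, and it proves the Lutwak–Zhang and symmetric Blaschke–Santaló inequalities along the way, with their equality cases.

The new step is the proof of Proposition 2. If $T$ is a lower triangular map and $S$ is an upper triangular map, then $T_i(u)$ and $S_i(v)$ share only the coordinate index $i$. A change of signs in the unused coordinates then produces a nonnegative kernel, and the estimate reduces to $t\ge1+\log t$.

The triangular map is Knothe's [K]. Its use for sharp inequalities follows Knothe and Gromov [G], and combining transport with Hölder's inequality is in the spirit of [CNV]. Reversing the coordinate order is analogous to the time reversal in the stochastic proof of the symmetrized Talagrand inequality by Courtade, Fathi and Mikulincer [CFM]. The averaging over great subspheres in Section 4 extends an argument used for $p=\infty$ in [HLXY, Proposition 3.3(vi)]. A different transport approach to Santaló-type inequalities, through maximal spacelike graphs, appears in [CLXX].

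Throughout, $u$ and $v$ under an expectation $\mathbb E$ are independent uniform points of $\mathbb S$.

## 2. The Knothe map

Let $K$ be an origin-symmetric convex body with $|K|=|B|$, and fix orthonormal coordinates. The Knothe map is a continuous, volume-preserving bijection $T:\operatorname{int}B\to\operatorname{int}K$ such that
$$T_i\text{ depends only on }x_1,\dots,x_i,\qquad \partial_iT_i\text{ is continuous and positive},\qquad \prod_{i=1}^n\partial_iT_i=1. \tag{1}$$

We recall the construction. Let $f_i$ and $g_i$ be the $(n-i)$-dimensional volumes of the sections of $\operatorname{int}B$ and $\operatorname{int}K$ on which the first $i$ coordinates are prescribed. They are positive and continuous on the projections of these open convex sets. Define $T_1,T_2,\dots$ in turn by matching conditional distribution functions:
$$\frac{\int_{-\infty}^{x_i}f_i(x_1,\dots,x_{i-1},t)\,dt}{f_{i-1}(x_1,\dots,x_{i-1})}
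=\frac{\int_{-\infty}^{T_i}g_i(T_1,\dots,T_{i-1},t)\,dt}{g_{i-1}(T_1,\dots,T_{i-1})}.$$
Then $T$ carries the uniform measure on $B$ to that on $K$, and
$$\partial_iT_i=\frac{f_i}{f_{i-1}}\cdot\frac{g_{i-1}\circ T}{g_i\circ T}.$$
The product telescopes to $1$, since $f_0=g_0=|B|$ and $f_n=g_n\circ T=1$.

For a continuous function $F$ on $\operatorname{int}B$, let
$$A_iF(x)=\frac12\int_{-1}^1F(x_1,\dots,tx_i,\dots,x_n)\,dt$$
be its average over the segment from $x$ to the reflection of $x$ in $e_i^\perp$. Put
$$a_i=A_i(\partial_iT_i),\qquad D_T(r)=\sum_{i=1}^n\mathbb E\big[u_i^2\log a_i(ru)\big]\quad(0<r<1).$$
The function $a_i$ is positive and continuous, and depends only on $x_1,\dots,x_i$. By the fundamental theorem of calculus, $x_ia_i(x)$ is the odd part of $T_i$ in the variable $x_i$.

**Lemma 1.** *We have $D_T(r)\ge0$. If $K$ is not an ellipsoid, the coordinates can be chosen so that $\liminf_{r\to1}D_T(r)>0$.*

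*Proof.* The chord of $B$ parallel to $e_i$ with endpoint $u$ has length $2|u_i|$. The projection of $\mathbb S$ onto $e_i^\perp$ is two-to-one with Jacobian $|u_i|$, and $\mathbb S$ has area $n|B|$. Integrating along chords therefore gives
$$\mathbb E\big[u_i^2\,(A_iF)(ru)\big]=\frac1{n|B|}\int_BF(rx)\,dx .$$
Apply this to $F=\log\partial_iT_i$ and sum over $i$. By (1) the sum is zero. Hence
$$D_T(r)=\sum_{i=1}^n\mathbb E\big[u_i^2J_i(ru)\big],\qquad J_i=\log A_i(\partial_iT_i)-A_i(\log\partial_iT_i).$$
Each $J_i$ is nonnegative by Jensen's inequality, so $D_T\ge0$.

Suppose that $\liminf_{r\to1}D_T(r)=0$. The function $J_1$ is a continuous function of $x_1\in(-1,1)$ alone. Fatou's lemma gives $\mathbb E[u_1^2J_1(u_1)]=0$, so $J_1\equiv0$. By strict concavity of the logarithm, $T_1'$ is constant.

Now $T_1$ maps $(-1,1)$ onto $(-h_K(e_1),h_K(e_1))$, where $h_K$ is the support function. So $T_1(x)=h_K(e_1)x_1$, and since $T$ preserves volume,
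$$\int_K(y\cdot e_1)^2\,dy=h_K(e_1)^2\int_Bx_1^2\,dx .$$
If $K$ is not an ellipsoid, then $h_K^2$ is not a quadratic form. We can then choose the unit vector $e_1$ so that this identity fails. ∎

## 3. The key inequality

For admissible sets $K$ and $L$, put $M(K,L)=\|x\cdot y\|_{L^p(K\times L)}$.

**Proposition 2.** *Let $1\le p\le\infty$, and let $K,L$ be origin-symmetric convex bodies of volume $|B|$. Then $M(K,L)\ge M(B,B)$. The inequality is strict if $K$ is not an ellipsoid.*

*Proof.* Let $T$ be the Knothe map onto $K$, with coordinates chosen as in Lemma 1 if $K$ is not an ellipsoid. Let $S$ be the Knothe map onto $L$ for the **reverse** order of the same coordinates. Then $S_i$ and $b_i=A_i(\partial_iS_i)$ depend only on the coordinates $i,\dots,n$. By Lemma 1, $D_S\ge0$.

We claim that for $1\le p<\infty$ and $0<r,s<1$,
$$\|T(ru)\cdot S(sv)\|_{L^p(\mathbb S\times\mathbb S)}\ \ge\ rs\,\big(1+D_T(r)+D_S(s)\big)\,\|u\cdot v\|_{L^p(\mathbb S\times\mathbb S)}. \tag{2}$$
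Since $r,s<1$, all functions in the proof of (2) are bounded. Put $\phi(t)=|t|^{p-1}\operatorname{sgn}t$ and $m=\mathbb E|u\cdot v|^p$.

Fix $i$, and write $u\cdot v=u_iv_i+z$ with $z=\sum_{j\ne i}u_jv_j$. Change the signs of $u_j$ for $j>i$ and of $v_j$ for $j<i$. This preserves the law of $(u,v)$ and turns $z$ into $-z$. So for every bounded function $F$ of $u_1,\dots,u_i,v_i,\dots,v_n$ alone,
$$\mathbb E[\phi(u\cdot v)F]=\mathbb E[k_iF],\qquad k_i=\tfrac12\big(\phi(z+u_iv_i)-\phi(z-u_iv_i)\big). \tag{3}$$
Here we used that $\phi$ is odd.

The kernel $k_i$ is odd in $u_i$ and odd in $v_i$. When integrating against it, we may therefore replace $T_i(ru)$ and $S_i(sv)$ by their odd parts $ru_ia_i(ru)$ and $sv_ib_i(sv)$. Moreover $k_iu_iv_i\ge0$, because $\phi$ is nondecreasing. Using (3), then $ab\ge1+\log a+\log b$, then (3) again, we get
$$\begin{aligned}
\mathbb E\big[\phi(u\cdot v)\,T_i(ru)S_i(sv)\big]
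&=rs\,\mathbb E\big[k_iu_iv_i\,a_i(ru)\,b_i(sv)\big]\\
&\ge rs\,\mathbb E\big[k_iu_iv_i\big(1+\log a_i(ru)+\log b_i(sv)\big)\big]\\
&=rs\,\mathbb E\big[\phi(u\cdot v)\,u_iv_i\big(1+\log a_i(ru)+\log b_i(sv)\big)\big].
\end{aligned}$$

By symmetry, $\mathbb E_v[\phi(u\cdot v)v]$ is a multiple of $u$. Taking the inner product with $u$ shows that it equals $mu$. Likewise $\mathbb E_u[\phi(u\cdot v)u]=mv$. Summing over $i$ therefore gives
$$\mathbb E\big[\phi(u\cdot v)\;T(ru)\cdot S(sv)\big]\ge rs\,m\,\big(1+D_T(r)+D_S(s)\big).$$
By Hölder's inequality, the left side is at most $m^{1-1/p}\|T(ru)\cdot S(sv)\|_{L^p(\mathbb S\times\mathbb S)}$. This proves (2).

If $p<\infty$, raise (2) to the power $p$ and integrate against $n^2(rs)^{n-1}\,dr\,ds$. Since $T$ and $S$ preserve volume, the left side becomes $M(K,L)^p$. By Lemma 1, the right side is at least $M(B,B)^p$, and it is strictly larger if $K$ is not an ellipsoid.

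For $p=\infty$, we have $M(K,L)=\max_{K\times L}|x\cdot y|$, which bounds the left side of (2) for every finite exponent. Let that exponent tend to infinity, and then let $r,s\to1$. This gives
$$M(K,L)\ge1+\liminf_{r\to1}D_T(r).$$
Since $M(B,B)=1$, Lemma 1 finishes the proof. ∎

## 4. Proof of the Theorem

The product $|K||\Lambda_p^\circ K|$ is invariant under dilations, so assume $|K|=|B|$. We show that
$$|\Lambda_p^\circ K|\le|\Gamma_p^\circ K|\le|B|. \tag{4}$$

**The second inequality.** Choose $\alpha>0$ and then $\beta>0$ so that the origin-symmetric convex bodies
$$L=\{\gamma_K\le\alpha\}=\alpha\,\Gamma_p^\circ K,\qquad K'=\{\gamma_L\le\beta\}$$
both have volume $|B|$. By Fubini's theorem, which also applies to essential suprema,
$$M(K,L)=c\|\gamma_K\|_{L^p(L)}=c\|\gamma_L\|_{L^p(K)}.$$

The function $\gamma_K/\alpha$ on $L$ has the same distribution as $\gamma_B$ on $B$: each is at most $t\in[0,1]$ with probability $t^n$. Hence $M(K,L)=\alpha M(B,B)$.

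The sets $K\setminus K'$ and $K'\setminus K$ have equal volume, while $\gamma_L\le\beta$ on $K'$ and $\gamma_L>\beta$ outside $K'$. Hence $\|\gamma_L\|_{L^p(K)}\ge\|\gamma_L\|_{L^p(K')}$, strictly unless $K=K'$ up to a null set. Together with Proposition 2, this gives
$$\alpha M(B,B)=M(K,L)\ge M(K',L)\ge M(B,B).$$
So $\alpha\ge1$, that is, $|\Gamma_p^\circ K|\le|B|$. Equality forces $K'$ to be an ellipsoid and $K=K'$ up to a null set.

Conversely, if $K=QB$ with $Q$ linear and $|\det Q|=1$, then $\gamma_K(x)=|Q^{\mathsf T}x|$ and equality holds.

**The first inequality.** For $u\in\mathbb S$, let $\sigma_u$ be the uniform probability measure on $\mathbb S\cap u^\perp$. The projection of $y$ onto $u^\perp$ has length $[u,y]$. So $\|w\cdot y\|_{L^p(\sigma_u(dw))}$ equals $[u,y]$ times a constant depending only on $n$ and $p$. Taking the $L^p(K)$ norm in $y$ and using Fubini's theorem gives
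$$\lambda_K(u)=\|\gamma_K\|_{L^p(\sigma_u)}.$$
The constant here is $1$, as the case $K=B$ shows. By Jensen's inequality,
$$\lambda_K(u)^{-n}\le\Big(\int\gamma_K\,d\sigma_u\Big)^{-n}\le\int\gamma_K^{-n}\,d\sigma_u, \tag{5}$$
with equality throughout if and only if $\gamma_K$ is constant on $\mathbb S\cap u^\perp$.

The average of $\sigma_u$ over $u$ is rotation invariant, so it is the uniform measure on $\mathbb S$. By polar coordinates and (5),
$$|\Lambda_p^\circ K|=|B|\,\mathbb E\big[\lambda_K(u)^{-n}\big]\le|B|\,\mathbb E\big[\gamma_K(u)^{-n}\big]=|\Gamma_p^\circ K|.$$
This proves (4).

**Equality.** We have seen that the second inequality in (4) is an equality exactly when $K$ is an ellipsoid $QB$, up to a null set. The terms in (5) are continuous in $u$. So the first inequality in (4) is an equality exactly when $\gamma_K$ is constant on every $\mathbb S\cap u^\perp$.

If $n=2$, this always holds, because $\gamma_K$ is even. If $n\ge3$, any two points of $\mathbb S$ lie in a common $u^\perp$, so the condition says that $\gamma_K$ is constant on $\mathbb S$. For $\gamma_K(x)=|Q^{\mathsf T}x|$, this means that $QB$ is a ball. ∎

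**Proof of the Corollary.** The set $K$ contains linearly independent vectors $y_1,y_2$. Then $x\mapsto\max_j[x,y_j]$ is a norm, so $K^\diamond$ is bounded and the case $|K|=0$ is trivial. If $|K|>0$, then $K^\diamond\subset\Lambda_\infty^\circ K$, and the Theorem gives the inequality.

A star body is the closure of its interior, so it satisfies $K^\diamond=\Lambda_\infty^\circ K$. If it agrees with an origin-symmetric ellipsoid up to a null set, then it equals that ellipsoid, by continuity of the radial functions. The equality statement therefore also follows from the Theorem. ∎
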